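\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,framed,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\sE}{\mathrm{E}}
\newcommand{\sP}{\mathrm{P}}
\newcommand{\sL}{\mathrm{L}}
\newcommand{\sB}{\mathrm{B}}
\newcommand{\qf}{\ulcorner f\urcorner}
\newcommand{\lf}{\mathsf{lf}}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\ptrop}{\mathsf{ptr}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ptr}[2]{{\swarrow}#1{\uparrow}#2}

\title[Cyclic sharing terms by recursion on shapes]
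{Initial Algebra Semantics for Cyclic Sharing Terms\\ by Recursion on Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cyclic sharing terms are a typed syntax for trees with back edges and cross
edges. Hamana showed that they form an initial algebra in a presheaf category,
by identifying them with the colimit of an $\omega$-chain. In this paper we
give a shorter route to that theorem. The type of a cyclic sharing term is its
own skeleton, and because of this the equation that characterises a
homomorphism is already a recursive definition over types. Existence and
uniqueness follow together. The proof uses no colimits and no induction on
terms or derivations. It applies to every signature and to all of Hamana's
forms of pointers.
\end{abstract}

\maketitle

\section{Introduction}

A datatype is most convenient when it is an \emph{initial algebra}, since we
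may then define functions on it by recursion and reason about it by induction.
Graphs do not come with such a description. Hamana \cite{Ham10} found one for
rooted graphs by writing their depth-first search trees as terms, with pointers
for the remaining edges. For example, in the two terms
\begin{equation}\label{eq:two}
\bin(\lf(5),\,\ptr{\epsilon}{1})
\qquad\text{and}\qquad
\bin(\lf(5),\,\ptr{1}{1})
\end{equation}
the right child is a pointer. In the first it returns to the root and makes a
cycle. In the second it shares the left leaf. A type system rules out dangling
pointers, and the main theorem of \cite{Ham10} says that the well-typed terms
form an initial algebra.

We reprove this theorem with two aims.
\begin{enumerate}[{[I]}]
\item To use no principle beyond recursion on plain finite trees, which is
needed anyway to write down the typing rules.
\item To keep its full scope, including general signatures and the variant
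forms of pointers.
\end{enumerate}

\subsection{Routes to initiality}
There are two standard ways to show that a syntax is initial. One builds the
initial algebra as the colimit of a chain \cite{Ada74,SP82} and then matches
this colimit with the syntax. This is the way taken in \cite{Ham10}. The other
is the classical argument for many-sorted term algebras \cite{ADJ77}, by
recursion and induction on well-sorted terms. Both rely on the syntax being the
\emph{least} family closed under its formation rules. For cyclic sharing terms
this fact turns out to be unnecessary.

\subsection{Basic idea}
The type of a term is a \emph{shape tree}, obtained by erasing the contents of
its leaves and pointers. Both terms in \eqref{eq:two} have the shape
$\sB(\sL,\sP)$. The shape determines the last typing rule, and the premises of
that rule have smaller shapes. So we can build a homomorphism one shape at a
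time, treating all terms of that shape in all contexts together, and at no step
is there a choice.

Recursion on the index of a family is a known technique. Its closest general
form is the theorem on well-founded functors of Alexandru, Urbat and
Wi{\ss}mann \cite{AUW26}. What we contribute is the observation that it suits
cyclic sharing terms, and the resulting direct proof.

\subsection{Organisation}
Section~\ref{sec:syntax} recalls the syntax. Section~\ref{sec:ini} proves the
theorem for binary trees and derives structural recursion and induction.
Sections~\ref{sec:gen} and~\ref{sec:vari} treat general signatures and other
forms of pointers. Section~\ref{sec:other} compares the proof with the earlier
ones.

\section{Syntax for Cyclic Sharing Structures}\label{sec:syntax}

The definitions in this section are those of \cite{Ham10}, in de Bruijn form.

\subsection{Shape trees}
The set $\TT$ of \emph{shapes} is given by the grammar
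\[
\tau ::= \sE \mid \sP \mid \sL \mid \sB(\tau_1,\tau_2),
\]
whose symbols stand for a void, a pointer, a leaf and a binary node. The
positions that a pointer may target are the words over $\{1,2\}$ given by
\begin{gather*}
\Pos(\sE)=\Pos(\sP)=\emptyset,\qquad \Pos(\sL)=\{\epsilon\},\\
\Pos(\sB(\tau_1,\tau_2))=\{\epsilon\}\cup
\{\,j.p \mid j\in\{1,2\},\ p\in\Pos(\tau_j)\,\}.
\end{gather*}
This definition uses ordinary recursion on finite trees, and we shall need
nothing else. For completeness we state and prove the principle. It holds for
finite trees over any set of symbols with arities.

\begin{lemma}[Recursion on shapes]\label{lem:rec}
For each shape $\tau$, with immediate subshapes $\tau_1,\dots,\tau_n$
$(n\ge0)$, let a set $X_\tau$ and a function
$g_\tau:X_{\tau_1}\times\dots\times X_{\tau_n}\to X_\tau$ be given. Then the
equations $x_\tau=g_\tau(x_{\tau_1},\dots,x_{\tau_n})$ have exactly one
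solution $(x_\tau\in X_\tau)_{\tau\in\TT}$.
\end{lemma}
\begin{proof}
By induction on $m$, the equations for shapes of height less than $m$ have
exactly one solution: each shape of the next height adds one unknown, and one
equation giving its value from the earlier ones. These solutions extend one
another, and their union is the only solution of the whole system.
\end{proof}

\subsection{Terms and types}
A \emph{context} is a finite sequence of shapes, and $\TT^*$ is the set of
contexts. The pointers available in a context are
\[
\PO(\langle\sigma_1,\dots,\sigma_m\rangle)
=\{\,\ptr{p}{i}\mid 1\le i\le m,\ p\in\Pos(\sigma_i)\,\}.
\]
The pointer $\ptr{p}{i}$ climbs $i$ levels and then descends along $p$.

\begin{framed}
\noindent\textbf{Typing rules}
\begin{gather*}
\frac{\ptr{p}{i}\in\PO(\Gamma)}{\Gamma\vdash\ptr{p}{i}:\sP}\ \text{(Pointer)}
\qquad\qquad
\frac{k\in\ZZ}{\Gamma\vdash\lf(k):\sL}\ \text{(Leaf)}\\[.6em]
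\frac{\sB(\sE,\sE),\Gamma\vdash s:\tau_1\qquad
      \sB(\tau_1,\sE),\Gamma\vdash t:\tau_2}
     {\Gamma\vdash\bin(s,t):\sB(\tau_1,\tau_2)}\ \text{(Node)}
\end{gather*}
\end{framed}

\noindent
We write $T_\tau(\Gamma)=\{\,t\mid\Gamma\vdash t:\tau\,\}$ for the set of
\emph{cyclic sharing terms} of shape $\tau$ in the context $\Gamma$.

\begin{example}
Since $\Pos(\sB(\sL,\sE))=\{\epsilon,1\}$, the terms of shape $\sB(\sL,\sP)$ in
the empty context are the two in \eqref{eq:two}, with any integer in place
of~$5$.
\end{example}

\section{Initial Algebra Semantics}\label{sec:ini}

\subsection{Construction}
Regard $\TT$ and $\TT^*$ as discrete categories and put $\CC=\Set^{\TT^*}$. An
object $A$ of $\CC^\TT$ is a family of sets $A_\tau(\Gamma)$, and a morphism is
an arbitrary family of functions between the corresponding sets. Context
extension is the functor $\delta_\sigma:\CC\to\CC$ with
$(\delta_\sigma X)(\Gamma)=X(\sigma,\Gamma)$. Hamana's \emph{signature functor}
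$\Sigma:\CC^\TT\to\CC^\TT$ is
\begin{gather*}
(\Sigma A)_\sE=0,\qquad(\Sigma A)_\sP=\PO,\qquad(\Sigma A)_\sL=K_\ZZ,\\
(\Sigma A)_{\sB(\tau_1,\tau_2)}
=\delta_{\sB(\sE,\sE)}A_{\tau_1}\times\delta_{\sB(\tau_1,\sE)}A_{\tau_2},
\end{gather*}
where $0$ and $K_\ZZ$ are constant at $\emptyset$ and $\ZZ$.

A \emph{$\Sigma$-algebra} is an object $A$ with a morphism
$\alpha:\Sigma A\to A$. The components of $\alpha$ at $\sP$, $\sL$ and
$\sB(\tau_1,\tau_2)$ are written $\ptrop^A$, $\lf^A$ and $\bin^A$. A
\emph{homomorphism} $(A,\alpha)\to(A',\alpha')$ is a morphism $\phi:A\to A'$
with $\phi\circ\alpha=\alpha'\circ\Sigma\phi$. The typing rules make $T$ an
algebra, whose structure $\inn:\Sigma T\to T$ is
\[
\ptr{p}{i}\mapsto\ptr{p}{i},\qquad k\mapsto\lf(k),\qquad(s,t)\mapsto\bin(s,t).
\]

\begin{theorem}[{Hamana \cite[Sect.~3.1]{Ham10}}]\label{th:ini}
The $\Sigma$-algebra $(T,\inn)$ is initial.
\end{theorem}
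\begin{proof}
Each map $\inn_\tau(\Gamma)$ is injective, because a term displays its
constituents. It is surjective, because a judgment of shape $\tau$ can be
concluded only by the rule for the outermost symbol of $\tau$ (by no rule if
$\tau=\sE$), and the premises of that rule describe $(\Sigma T)_\tau(\Gamma)$.
Hence $\phi$ is a homomorphism from $T$ to an algebra $(A,\alpha)$ if and only
if
\begin{equation}\label{eq:key}
\phi_\tau=\alpha_\tau\circ(\Sigma\phi)_\tau\circ\inn_\tau^{-1}
\qquad\text{for all }\tau\in\TT.
\end{equation}
Here $(\Sigma\phi)_\tau$ is an identity for $\tau=\sE,\sP,\sL$, and is
$\delta_{\sB(\sE,\sE)}\phi_{\tau_1}\times\delta_{\sB(\tau_1,\sE)}\phi_{\tau_2}$
for $\tau=\sB(\tau_1,\tau_2)$. So \eqref{eq:key} defines
$\phi_\tau\in\CC(T_\tau,A_\tau)$ by recursion on the shape $\tau$, and it has
exactly one solution by Lemma~\ref{lem:rec}.
\end{proof}

The context grows as we pass from a node to its children. This does no harm,
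since the single unknown $\phi_\tau$ covers all contexts.

\begin{remark}\label{rem:only}
The only property of $T$ used is that $\inn$ is bijective. Thus \emph{every}
$\Sigma$-algebra with a bijective structure map is initial. This is a special
feature of indexing by shapes, and it fails for the syntax with binding of
\cite{FPT99} on which \cite{Ham10} is modelled. There the finite and infinite
$\lambda$-terms together form an algebra with a bijective structure map, and
this algebra is not initial.
\end{remark}

\subsection{Structural recursion principle}
The recursion principle of \cite{Ham10} is the equation we have just solved.

\begin{theorem}\label{th:rec}
For every $\Sigma$-algebra $A$ there is exactly one $\phi:T\to A$ such that
\begin{align*}
\phi_\sP(\Gamma)(\ptr{p}{i})&=\ptrop^A(\Gamma)(\ptr{p}{i}),\\
\phi_\sL(\Gamma)(\lf(k))&=\lf^A(\Gamma)(k),\\
\phi_{\sB(\tau_1,\tau_2)}(\Gamma)(\bin(s,t))
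&=\bin^A(\Gamma)\bigl(\phi_{\tau_1}(\sB(\sE,\sE),\Gamma)(s),\\
&\hphantom{{}=\bin^A(\Gamma)\bigl(}\phi_{\tau_2}(\sB(\tau_1,\sE),\Gamma)(t)\bigr).
\end{align*}
\end{theorem}
\begin{proof}
This is \eqref{eq:key} evaluated at each term.
\end{proof}

Reversing the arrows gives a corecursion principle as well.

\begin{proposition}\label{pr:final}
For every $c:C\to\Sigma C$ there is exactly one $\psi:C\to T$ with
$\inn^{-1}\circ\psi=\Sigma\psi\circ c$. That is, $(T,\inn^{-1})$ is a final
$\Sigma$-coalgebra.
\end{proposition}
\begin{proof}
The condition says $\psi_\tau=\inn_\tau\circ(\Sigma\psi)_\tau\circ c_\tau$ for
all $\tau$. Apply Lemma~\ref{lem:rec} with $X_\tau=\CC(C_\tau,T_\tau)$.
\end{proof}

\subsection{Structural induction principle}
In \cite{Ham10} induction is obtained by lifting $\Sigma$ along a fibration of
predicates. The familiar fact that an initial algebra has no proper subalgebra
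\cite{LS81} is enough.

\begin{theorem}\label{th:ind}
Let $Q_\tau(\Gamma)\subseteq T_\tau(\Gamma)$ be a family of subsets that
contains all pointers and leaves. Suppose that
$\bin(s,t)\in Q_{\sB(\tau_1,\tau_2)}(\Gamma)$ whenever
$s\in Q_{\tau_1}(\sB(\sE,\sE),\Gamma)$ and
$t\in Q_{\tau_2}(\sB(\tau_1,\sE),\Gamma)$. Then $Q=T$.
\end{theorem}
\begin{proof}
The hypotheses make $Q$ an algebra and its inclusion $\iota:Q\to T$ a
homomorphism. Initiality gives a homomorphism $\phi:T\to Q$ and forces
$\iota\circ\phi=\id$. Hence $\iota$ is surjective.
\end{proof}

\section{General Signature}\label{sec:gen}

Fix a set of function symbols $f$ with finite arities. Each has its own shape
symbol $\qf$ of the same arity, and shapes are now
\[
\tau::=\sE\mid\sP\mid\qf(\tau_1,\dots,\tau_n).
\]
We put $\Pos(\qf(\tau_1,\dots,\tau_n))=\{\epsilon\}\cup
\{\,j.p\mid 1\le j\le n,\ p\in\Pos(\tau_j)\,\}$ and define $\TT^*$, $\CC$,
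$\PO$ and $\delta_\sigma$ as before.

To cover all forms of pointers at once, we leave two parameters open. For each
shape $\tau$, with immediate subshapes $\tau_1,\dots,\tau_n$, choose any family
$H_\tau\in\CC$ of \emph{heads} and any shapes
$\gamma^\tau_1,\dots,\gamma^\tau_n$.

\begin{framed}
\noindent\textbf{Typing rule for the shape $\tau$}
\[
\frac{h\in H_\tau(\Gamma)\qquad
\gamma^\tau_1,\Gamma\vdash t_1:\tau_1\quad\cdots\quad
\gamma^\tau_n,\Gamma\vdash t_n:\tau_n}
{\Gamma\vdash h(t_1,\dots,t_n):\tau}
\]
\end{framed}

\noindent
Let $T_\tau(\Gamma)=\{\,t\mid\Gamma\vdash t:\tau\,\}$ again, and define
\[
(\Sigma A)_\tau=H_\tau\times\prod_{j=1}^n\delta_{\gamma^\tau_j}A_{\tau_j},
\qquad
\inn_\tau(\Gamma)(h,t_1,\dots,t_n)=h(t_1,\dots,t_n).
\]

\begin{theorem}[Initial algebra]\label{th:gen}
For every choice of $H$ and $\gamma$, the $\Sigma$-algebra $(T,\inn)$ is
initial.
\end{theorem}
\begin{proof}
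A term determines its head and arguments, and a judgment of shape $\tau$ is
concluded only by the rule for $\tau$. So $\inn$ is bijective, and the
homomorphisms $T\to(A,\alpha)$ are the solutions of
\[
\phi_\tau=\alpha_\tau\circ
\Bigl(\id_{H_\tau}\times\prod_{j=1}^n\delta_{\gamma^\tau_j}\phi_{\tau_j}\Bigr)
\circ\inn_\tau^{-1}\qquad(\tau\in\TT).
\]
By Lemma~\ref{lem:rec} there is exactly one.
\end{proof}

To obtain the theorem of \cite[Sect.~5]{Ham10}, take $H_\sE=0$ and
$H_\sP=\PO$, and for $\tau=\qf(\tau_1,\dots,\tau_n)$ take
\[
H_\tau(\Gamma)=\{f\},\qquad
\gamma^\tau_j=\qf(\tau_1,\dots,\tau_{j-1},\sE,\dots,\sE).
\]
The rules are then Hamana's, and so is the functor once the singleton factors
are dropped. The proofs of Theorem~\ref{th:rec}, Proposition~\ref{pr:final} and
Theorem~\ref{th:ind} carry over for all $H$ and $\gamma$.

\section{Other Forms of Pointers}\label{sec:vari}

The choice just made lets cross edges run from right to left. Each variation in
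\cite[Sect.~6]{Ham10} changes only the parameters, so Theorem~\ref{th:gen}
already covers it. For $\tau=\qf(\tau_1,\dots,\tau_n)$ the changes are these.
\[
\begin{array}{ll}
\text{Left-to-right pointers}
 &\gamma^\tau_j=\qf(\sE,\dots,\sE,\tau_{j+1},\dots,\tau_n)\\[.2em]
\text{Both directions}
 &\gamma^\tau_j=\qf(\tau_1,\dots,\tau_{j-1},\sE,\tau_{j+1},\dots,\tau_n)\\[.2em]
\text{Unrestricted pointers}
 &\gamma^\tau_j=\tau\\[.2em]
\text{Indirect references}
 &\Pos(\sP)=\{\epsilon\}\text{ in the definition of }\PO\\[.2em]
\text{Pointers at inner nodes}
 &H_\tau(\Gamma)=\{f\}\times\PO(\Gamma)
\end{array}
\]
In the last line, as in the others, we type the $j$-th child in the whole
context of its parent extended by $\gamma^\tau_j$. Mixed forms arise by making
the choice separately for each $f$.

\section{Connections to Other Works}\label{sec:other}

We compare our argument with three other routes to Theorem~\ref{th:ini}.

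\begin{enumerate}[(i)]
\item \emph{Chains.} The proof in \cite{Ham10} shows that $\Sigma$ preserves
$\omega$-colimits, applies the initial chain theorem \cite{Ada74,SP82}, and
identifies the stages $\Sigma^m0$ with sets of derivable terms. The last step
is a further induction, left to the reader there. None of these steps is needed
here. The theory of dependent polynomial functors \cite{GH04,HF11} also
supplies an initial algebra, which must again be identified with $T$.

\item \emph{Term algebras.} One can take the pairs $(\tau,\Gamma)$ as sorts and
follow \cite{ADJ77}. This is the simplest earlier proof that we know. It shares
our first step, the bijectivity of $\inn$. It then defines $\phi$ by recursion
on well-sorted terms and proves uniqueness by induction on them, which rests on
the minimality of $T$. We replace this by the recursion that already defines
$\Pos$, in which terms and derivations play no part. The saving in length over
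this proof is small. The real saving is that minimality is no longer a premise
(Remark~\ref{rem:only}) but a consequence (Theorem~\ref{th:ind}).

\item \emph{Well-founded functors.} Alexandru, Urbat and Wi{\ss}mann
\cite{AUW26} consider functors on indexed families whose value at an index
depends only on the components at smaller indices, for a well-founded relation.
By well-founded recursion on the index, they prove that every coalgebra of such
a functor is recursive: it has a unique coalgebra-to-algebra morphism into each
algebra. The inverse of an invertible recursive coalgebra is an initial algebra
\cite{CUV06}. Our $\Sigma$ is a functor of this kind, so these results also
yield Theorem~\ref{th:ini}. Our proof is this argument specialised to the
subshape relation, where the general notions can be dispensed with and
structural recursion suffices. We claim no new recursion principle, but we know
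of no earlier use of this one for cyclic sharing terms.
\end{enumerate}

Two further ideas have precedents. Families whose index determines the
constructor are the ``detaggable'' families of Brady, McBride and McKinna
\cite{BMM04}. Coincidences of initial algebras and final coalgebras, as in
Proposition~\ref{pr:final}, are known for guarded recursive types
\cite{BMSS12} and for lists indexed by their multisets of elements
\cite{ACRW25}.

\section{Conclusion}

Shape trees were introduced to control the targets of pointers. We have seen
that they also carry the recursion behind the initial algebra theorem: a
homomorphism out of $T$ is determined shape by shape through the single
equation \eqref{eq:key}. The argument never inspects a pointer, and for this
reason it serves every signature and every form of pointer considered in
\cite{Ham10}.

\end{document}
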